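\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\BB}{\mathscr B}
\newcommand{\mfC}{\mathfrak C}
\newcommand{\sa}{\mathsf a}
\newcommand{\s}{\sigma}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{\textsc{Continuation criteria without the magnetic field\\ for the quasi-homogeneous ideal MHD system}}
\author{Claude}
\date{Autonomous unpublished manuscript}

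\begin{document}
\maketitle

\subsubsection*{Abstract}
{\footnotesize Cobb and Fanelli proved that the quasi-homogeneous ideal MHD system is locally well-posed in Besov spaces, and that its solutions persist while both $\nabla U$ and $\nabla B$ belong to $L^1_T(L^\infty)$. We remove the magnetic field from this statement. In two dimensions, a solution persists as long as the symmetric part of $\nabla U$ belongs to $L^1_T(L^\infty)$; this holds in the whole range of Besov spaces, critical ones included. For the classical ideal MHD system on the two-dimensional torus, with a magnetic field that does not vanish, the Beale-Kato-Majda condition on the vorticity alone is enough. In every dimension, $\nabla U\in L^1_T(B^0_{\infty,1})$ is enough. The best velocity criterion previously available required $\nabla^2U\in L^1_T(L^\infty)$. The planar results rest on a scale-by-scale study of a wave equation along each magnetic field line.}

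\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 76W05, 35B44, 35B60, 76B03 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize ideal MHD; continuation criterion; deformation tensor; Els\"asser variables; Alfv\'en waves; critical regularity.}

\section{Introduction}

We consider, in dimension $d\geq2$, the \emph{quasi-homogeneous ideal MHD system}
\begin{equation}\label{eq:MHD}
\begin{cases}
\partial_tR+U\cdot\nabla R=0\\
\partial_tU+U\cdot\nabla U-B\cdot\nabla B+R\,\mfC U+\nabla\pi=0\\
\partial_tB+U\cdot\nabla B-B\cdot\nabla U=0\\
\dv U=\dv B=0.
\end{cases}
\end{equation}
Here $U$ is the velocity, $B$ the magnetic field, $\pi$ the total pressure, $R$ a density fluctuation and $\mfC$ a constant matrix. Cobb and Fanelli \cite{CF1} derived the planar system as a limit of fast rotating magnetofluids. For $R\equiv0$ it is the classical ideal MHD system, for which it is not known whether regular planar solutions are global.

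Our question is whether a singularity can form in the magnetic field while the velocity remains under control. The induction equation is linear in $B$, so a Lipschitz bound on $U$ gives a bound on $B$. To bound $\nabla B$ in the same way, however, one needs two derivatives of $U$.

\subsection{Previous continuation results}

A regular solution of the Euler equations continues past a time $T$ if its vorticity \cite{BKM} or its deformation tensor \cite{Ponce} lies in $L^1_T(L^\infty)$. For ideal MHD, Caflisch, Klapper and Steele \cite{CKS} obtained continuation when both $\curl U$ and $\curl B$ lie in $L^1_T(L^\infty)$. Later refinements, such as \cite{CCM}, weaken the norm but keep both fields. For system \eqref{eq:MHD}, the well-posedness theory of \cite{CF1,CF2} gives continuation under the condition
\begin{equation}\label{eq:old}
\int_0^T\big(\|\nabla U\|_{L^\infty}+\|\nabla B\|_{L^\infty}\big)\dd t<+\infty.
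\end{equation}

With viscosity and resistivity, Chen, Miao and Zhang \cite{CMZ} proved a criterion involving the vorticity only, and they recorded the ideal case as open (Remark 1.3 there). The closest result to ours is due to Cobb and Fanelli \cite{CF3}: for $R\equiv0$, finite energy solutions continue provided that
\begin{equation}\label{eq:hess}
\int_0^T\|\nabla^2U\|_{L^\infty}\dd t<+\infty.
\end{equation}
The same paper gives a criterion on one of the quantities $\curl(U\pm B)$. Condition \eqref{eq:hess} asks for one derivative more than the scaling of the equations suggests. We show that this extra derivative is not needed.

\subsection{Waves along the magnetic field lines}

Since $B$ is frozen in the fluid, the flows of the Els\"asser fields $U\pm B$ are compositions of the flow of $U$ with the flow of the \emph{initial} field $B_0$. They are therefore bi-Lipschitz as soon as the flow of $U$ is, whatever the size of $\nabla B$. The vorticities $\curl(U\pm B)$ are carried by these flows, with a source which is bilinear in $\nabla U$ and $\nabla B$. This yields a criterion in $B^0_{\infty,1}$ in every dimension, by a composition estimate modelled on that of Vishik \cite{Vishik}.

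To reach $L^\infty$ we need a second idea. In the plane, the deformation of the fluid along a field line is described by one complex function $\zeta$ of time and of the parameter $\s$ on the line. The derivatives $\partial_t\zeta$ and $\partial_\s\zeta$ measure the symmetric parts of $\nabla U$ and $\nabla B$, and $\zeta$ solves a one-dimensional wave equation. For such an equation, the space derivative at frequency $1/\ell$ is controlled by the time derivative on a time interval of length $\ell$. Thus each dyadic scale in $\s$ costs one factor $\int\|\nabla U\|_{L^\infty}$, which is small close to the final time. The number of relevant scales is the logarithm of the critical norm of the solution, and this is the loss that Gr\"onwall's lemma can afford.

The Lagrangian wave form of ideal MHD is classical. For a constant field $B_0$ it has recently been used to construct solutions of low regularity: see Giardi \cite{Giardi}, and the work of Zhang on which that paper builds. Our use of regularity along one vector field to bound a full planar gradient is inspired by Chemin's work on vortex patches \cite{Chemin}.

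\subsection{Overview of the paper}

The results are stated in Section \ref{s:results}. Section \ref{s:transport} contains the transport estimates and the criterion valid in all dimensions. The estimate along field lines is proved in Section \ref{s:wave}, and the two planar criteria are deduced from it in Section \ref{s:end}. Three lemmas on Besov spaces are postponed to the appendix.

\paragraph{Notations and conventions.}
We write $Dv$ for the Jacobian matrix, $\Def v=\frac12(Dv+Dv^{\mathsf T})$ for the deformation tensor, and $\|\cdot\|_q$ for the $L^q$ norm. Matrices carry the operator norm. The non-homogeneous dyadic blocks are $(\Delta_k)_{k\geq-1}$, as in \cite{BCD}, and $\BB^k:=B^k_{\infty,1}$. We set $v^\flat=\sum v_i\dd x^i$. When $d=2$, the form ${\rm d}v^\flat$ is identified with the scalar $\curl v$, we put $\omega=\curl U$ and $j=\curl B$, and $\DD(x,h)$ is the disc of centre $x$ and radius $h$. Constants $C$ may depend on the data, on $T$ and on the integral assumed to be finite. They never depend on the intermediate times $t,t_0,t_1<T$, unless this is indicated.

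\section{Statement of the results}\label{s:results}

A \emph{regular solution} on $[0,T[$ is a solution of \eqref{eq:MHD} on $\R^d$ in one of the two following classes, with weak continuity in time when $r=+\infty$.
\begin{enumerate}[(a)]
\item $(R,U,B)\in C^0([0,T[\,;B^s_{p,r})$, where $1<p<+\infty$ and either $s>1+d/p$ and $1\leq r\leq+\infty$, or $s=1+d/p$ and $r=1$.
\item $(R,U,B)\in C^0([0,T[\,;B^s_{\infty,r})$ and $U,B\in C^0([0,T[\,;L^2)$, where either $s>1$ and $1\leq r\leq+\infty$, or $s=r=1$.
\end{enumerate}
We use the following facts, proved in \cite[Theorems 2.1 and 2.2]{CF1} for class (a) and in \cite{CF2} for class (b). Every datum with this regularity generates a unique maximal regular solution. Its time derivative has regularity $s-1$. If $T<+\infty$ and \eqref{eq:old} holds, a regular solution on $[0,T[$ can be continued beyond $T$ in the same class. In class (b), $\|(U,B)(t)\|_2$ grows at most exponentially.

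Our main result characterises the lifespan of planar solutions by the stretching of the fluid.

\begin{thm}\label{th:main}
Let $d=2$ and let $(R,U,B)$ be a regular solution on $[0,T[$, with $T<+\infty$. It can be continued beyond $T$ with the same regularity if and only if
\begin{equation}\label{eq:crit}
\int_0^T\|\Def U(t)\|_\infty\dd t<+\infty.
\end{equation}
\end{thm}

There is no condition on $B$, on $R$ or on the vorticity, and $B_0$ may vanish on an arbitrary set. In particular, the fast rotation limit of \cite[Section 3.4]{CF1} holds on every time interval where the limit velocity satisfies \eqref{eq:crit}.

When the magnetic field has no zeros, we obtain the Beale-Kato-Majda criterion in its original form. As such a field cannot be bounded below and decay at infinity, we state this on the torus.

\begin{thm}\label{th:BKM}
Let $R\equiv0$, $s>2$, and let $(U,B)\in C^0([0,T[\,;H^s(\T^2))$ solve \eqref{eq:MHD}, with $T<+\infty$. Assume that $B_0$ vanishes nowhere. Then the solution can be continued beyond $T$ in $H^s$ if and only if
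\[
\int_0^T\|\omega(t)\|_\infty\dd t<+\infty.
\]
\end{thm}

The last statement holds in any dimension.

\begin{thm}\label{th:alld}
Let $d\geq2$ and let $(R,U,B)$ be a regular solution on $[0,T[$, with $T<+\infty$. It can be continued beyond $T$ with the same regularity if and only if
\begin{equation}\label{eq:besov}
\int_0^T\|DU(t)\|_{B^0_{\infty,1}}\dd t<+\infty.
\end{equation}
\end{thm}

For finite energy solutions \eqref{eq:hess} implies \eqref{eq:besov}, so Theorem \ref{th:alld} contains the criterion \eqref{eq:hess} of \cite{CF3}. Condition \eqref{eq:besov} also follows from the scale-invariant condition $\curl U\in L^1_T(\dot B^0_{\infty,1})$. In the three theorems, necessity is obvious and only sufficiency has to be proved.

\begin{rmk}
Two natural statements remain open. We do not prove Theorem \ref{th:BKM} for fields with zeros, because a bound on the vorticity does not give us hypotheses (H1) and (H2) below near such points. Nor do we replace $B^0_{\infty,1}$ by $L^\infty$ in \eqref{eq:besov} when $d\geq3$: Section \ref{s:wave} uses that there is only one direction transverse to $B$.
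\end{rmk}

\section{Transport by the Els\"asser fields}\label{s:transport}

Let $(R,U,B)$ be a regular solution on $[0,T[$, with $T<+\infty$. By embedding, and by interpolation if $r=+\infty$, it is continuous with values in $\BB^1$. The fields $U$ and $B$ are $C^1$ in $(t,x)$. Put
\[
M(t)=e+\|(R,U,B)(t)\|_{\BB^1},\qquad f=-R\,\mfC U,\qquad G=f-\nabla\pi .
\]
The Els\"asser variables $\alpha=U+B$ and $\beta=U-B$ satisfy
\begin{equation}\label{eq:Els}
\partial_t\alpha+\beta\cdot\nabla\alpha=G,\qquad\qquad \partial_t\beta+\alpha\cdot\nabla\beta=G.
\end{equation}
The matrix $DG$ is continuous in $(t,x)$, and
\begin{equation}\label{eq:DG}
\|DG(t)\|_\infty\leq C M(t)^2.
\end{equation}
Indeed, $\nabla\pi=\nabla\Delta^{-1}\dv(f-\beta\cdot\nabla\alpha)$, and $\dv(\beta\cdot\nabla\alpha)=\sum_{i,k}(\partial_i\beta_k\,\partial_k\alpha_i-\partial_k\beta_k\,\partial_i\alpha_i)$ is estimated in $\BB^0$ by Lemma \ref{l:bil}. This bounds the high frequencies of $\nabla^2\pi$ in $\BB^0$. For the low ones, the operator $\Delta_{-1}\nabla^2\Delta^{-1}\dv$ has an integrable kernel. Continuity in time follows from bilinearity.

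\subsection{Factorisation of the flows}\label{ss:flows}

The identities of this subsection also hold for the periodic solutions of Theorem \ref{th:BKM}. Let $X_t$ be the flow of $U$ and $\Psi_\s$ the flow of the autonomous field $B_0$. Both preserve the Lebesgue measure. The induction equation gives Cauchy's formula
\begin{equation}\label{eq:Cauchy}
B(t,X_ty)=DX_t(y)\,B_0(y).
\end{equation}
Hence the map $\Gamma(t,\s,y):=X_t(\Psi_\s y)$ satisfies
\[
\partial_t\Gamma=U(t,\Gamma),\qquad\qquad\partial_\s\Gamma=B(t,\Gamma).
\]
The trajectories of $U\mp B$ are thus the curves $t\mapsto\Gamma(t,\s\mp t,y)$. The flow of $U\mp B$ from time $t$ back to time $\tau$ is
\begin{equation}\label{eq:Phi}
\Phi^\pm_{\tau,t}=X_\tau\circ\Psi_{\pm(t-\tau)}\circ X_t^{-1}.
\end{equation}
By \eqref{eq:Cauchy}, each of these maps $\Phi$ satisfies $B(\tau,\Phi(x))=D\Phi(x)B(t,x)$.

Set $\Omega^\pm={\rm d}(U\pm B)^\flat$ and $Q(v,w)=2\sum_i{\rm d}v_i\wedge{\rm d}w_i$. If $\Xi_t$ is the flow of $\beta$, then \eqref{eq:Els} gives $\partial_t(\Xi_t^*\alpha^\flat)=\Xi_t^*(G^\flat+\sum\alpha_i\dd\beta_i)$. We integrate in time, apply ${\rm d}$, and use $\sum{\rm d}\alpha_i\wedge{\rm d}\beta_i=Q(B,U)$. Doing the same for $\beta$, we find
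\begin{equation}\label{eq:Duh}
\Omega^\pm(t)=(\Phi^\pm_{0,t})^*\Omega^\pm(0)+\int_0^t(\Phi^\pm_{\tau,t})^*\big(\pm Q(B,U)+{\rm d}f^\flat\big)(\tau)\dd\tau.
\end{equation}
When $d=2$, we have $\Omega^\pm=\omega\pm j$ and the pull-backs are plain compositions. Moreover, for divergence-free planar fields,
\begin{equation}\label{eq:Q}
\tfrac12Q(v,w)=\partial_1v_1\,(\partial_1w_2+\partial_2w_1)-\partial_1w_1\,(\partial_1v_2+\partial_2v_1),
\end{equation}
which is bilinear in $\Def v$ and $\Def w$.

\subsection{A priori estimates}

In this subsection, $\sa=1+\|\Def U\|_\infty$ if $d=2$ and $\sa=1+\|DU\|_\infty$ if $d\geq3$. We assume that $\sa\in L^1(0,T)$.

\begin{lemma}\label{l:low}
There is a constant $K\geq1$ such that, for $0\leq\tau\leq t<T$, the maps $X_t$, $X_t^{-1}$ and $\Phi^\pm_{\tau,t}$ are $K$-Lipschitz, and
\[
\|R\|_{W^{1,\infty}}+\|B\|_\infty+\|\Delta_{-1}U\|_\infty\leq K,\qquad\qquad\|U\|_\infty\leq K\sa.
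\]
\end{lemma}

\begin{proof}
Two trajectories $x,x'$ of a field $v$ satisfy $\big|\frac{\rm d}{{\rm d}t}\log|x-x'|\big|\leq\|\Def v\|_\infty$. This bounds the Lipschitz constants of $X_t^{\pm1}$ and of $\Psi_\s$ for $|\s|\leq T$, hence that of $\Phi^\pm_{\tau,t}$. The bounds on $R=R_0\circ X_t^{-1}$ and on $B$ follow.

In class (b), the energy bounds $\Delta_{-1}U$. In class (a), use $U\cdot\nabla U=2(\Def U)U-\nabla|U|^2/2$ to write $\partial_tU=\mathbb P\big(-2(\Def U)U+B\cdot\nabla B+f\big)$, where $\mathbb P$ is the Leray projector. Let $E=\|U\|_p+\|\Omega^+\|_p+\|\Omega^-\|_p$, which controls $\|DU\|_p+\|DB\|_p$. We have $|Q(B,U)|\leq C\sa|DB|$ and $|{\rm d}f^\flat|\leq C(|U|+|DU|)$. So \eqref{eq:Duh} and the equation for $U$ give $E(t)\leq C+C\int_0^t\sa E$. Thus $\|U\|_p$ is bounded, and so is $\|\Delta_{-1}U\|_\infty$.

Finally, $\Delta U=2\dv\Def U$ gives $\|\Delta_kU\|_\infty\leq C2^{-k}\sa$ for $k\geq0$, whence the bound on $\|U\|_\infty$.
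\end{proof}

\begin{prop}\label{p:growth}
\begin{enumerate}[(i)]
\item If $d=2$, then $\log M(t)\leq C+C\int_0^t\|\Def B\|_\infty\dd\tau$ for all $t<T$.
\item If $d\geq2$ and \eqref{eq:besov} holds, then $M$ is bounded on $[0,T[$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{l:low} and the Biot-Savart law, $\|(U,B)\|_{\BB^1}\leq C+C\sum_\pm\|\Omega^\pm\|_{\BB^0}$. Lemma \ref{l:flow}, with $g=R_0$, gives $\|R(t)\|_{\BB^1}\leq C+C\int_0^tM$. The tame product estimate in $\BB^1$ and Lemma \ref{l:low} give $\|{\rm d}f^\flat\|_{\BB^0}\leq C\sa M$.

In both cases, the pull-backs in \eqref{eq:Duh} are uniformly bounded on closed forms of class $\BB^0$. For $d=2$ this follows from Lemma \ref{l:pull}, since the Jacobian determinants equal $1$. In case (ii), Lemma \ref{l:flow} with $g={\rm Id}$ shows that $DX_t$, $DX_t^{-1}$ and $D\Psi_\s$ are bounded in $\BB^0$, for $t<T$ and $|\s|\leq T$. We then apply Lemmas \ref{l:bil} and \ref{l:pull} to each factor in \eqref{eq:Phi}.

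Lastly, Lemma \ref{l:bil} gives $\|Q(B,U)\|_{\BB^0}\leq C\mathsf hM$, where $\mathsf h=\sa+\|\Def B\|_\infty$ in case (i) and $\mathsf h=1+\|DU\|_{\BB^0}$ in case (ii). Altogether $M(t)\leq C+C\int_0^t\mathsf hM$, and Gr\"onwall's lemma concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:alld}]
Condition \eqref{eq:besov} implies $\sa\in L^1(0,T)$. By Proposition \ref{p:growth}(ii), $M$ is bounded, so \eqref{eq:old} holds.
\end{proof}

\section{The wave equation along the field lines}\label{s:wave}

\subsection{Stating the main estimate}

From now on $d=2$. The solution is either a regular solution, or a solution as in Theorem \ref{th:BKM}, seen as a periodic function on $\R^2$. We write
\[
a(t)=\|\Def U(t)\|_\infty,\qquad\qquad S(t)=\|\Def B(t)\|_\infty.
\]
We assume that there are a constant $K$ and a function $\sa\in L^1(0,T)$ with the following properties. Here $t<T$, the point $y$ is such that $\rho:=|B_0(y)|>0$, and $\DD:=\DD(X_ty,2\rho)$.
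\begin{enumerate}[(H1)]
\item $K^{-1}\rho\leq|B(t,X_ty)|\leq K\rho$.
\item $\|\omega\|_{L^8(\DD)}+\|DB\|_{L^8(\DD)}\leq K\rho^{1/4}$ and $\|DU\|_{L^8(\DD)}\leq K\sa\rho^{1/4}$.
\item Either $\sa=1+a$, $\|U\|_\infty\leq K\sa$ and $\|R\|_{W^{1,\infty}}\leq K$; or $\sa=1+\|\omega\|_\infty$ and $R\equiv0$.
\end{enumerate}
Up to a constant matrix, $DU$ is a singular integral of $\Def U$, and also of $\omega$. So $\|DU\|_{BMO}\leq C\sa$ in both cases of (H3).

\begin{prop}\label{p:core}
Under (H1)--(H3), there exist $C,\ell_*>0$ with the following property. Let $T/2\leq t_0<t_1<T$ with $t_1-t_0\leq\ell_*$, and let $\Lambda\geq e$ satisfy
\[
\|DG\|_\infty+\|DU\|_\infty^2+\|DB\|_\infty^2\leq\Lambda^2\qquad\text{on }[0,t_1].
\]
Then
\begin{equation}\label{eq:core}
\int_{t_0}^{t_1}S\dd t\leq C\Big(1+\int_0^{t_1}a\dd t+\log\Lambda\int_{t_0}^{t_1}\sa\dd t\Big).
\end{equation}
\end{prop}

The proof occupies the rest of this section. We take $\ell_*\leq\min\{1,T/2\}$ and decrease it finitely many times.

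\subsection{The deformation along one field line}\label{ss:geom}

Fix $y$ with $\rho=|B_0(y)|>0$. No constant below depends on $y$. We restrict all quantities to the surface $(t,\s)\mapsto(t,\Gamma(t,\s,y))$, for $|\s|\leq\ell_*$. The restrictions of $U$ and $B$ are called $u$ and $b$; the other functions keep their names. The indices $t$ and $\s$ now denote partial derivatives on this surface. Thus $\Gamma_t=u$, $\Gamma_\s=b$ and $b_t=u_\s$.

As $B_0$ is Lipschitz, (H1) gives $C^{-1}\rho\leq|b|\leq C\rho$. For $\ell_*$ small, $\Gamma(t,\s)$ therefore lies in $\DD(X_ty,\rho)$. By (H2) and Morrey's inequality, for $x,x'\in\DD$,
\begin{equation}\label{eq:Morrey}
|B(x)-B(x')|\leq C\rho^{1/4}|x-x'|^{3/4},\qquad|U(x)-U(x')|\leq C\sa\rho^{1/4}|x-x'|^{3/4}.
\end{equation}
Denoting by $[\,\cdot\,]$ the H\"older seminorm of exponent $3/4$ in $\s$, we deduce
\begin{equation}\label{eq:Holder}
[b(t)]\leq C\rho,\qquad\qquad[u(t)]\leq C\rho\,\sa(t).
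\end{equation}
We may thus assume that $|b(t,\s)-b(t,0)|\leq|b(t,0)|/2$.

Identify $\R^2$ with $\mathbb C$. A real-linear map has the form $Pz=cz+\kappa\bar z$. If $P=Dv$ with $\dv v=0$, then $c=\frac i2\curl v$ and $|\kappa|=|\Def v|$. We write $\kappa_v$ for the coefficient $\kappa$ of $Dv$. Define
\[
Y=D_y\Gamma\,\big(iB_0(y)\big),\qquad m=\frac{|b|^2}{\rho^2},\qquad\theta=\arg b,\qquad\zeta=\frac Yb,
\]
with a continuous choice of the argument. Since $b=D_y\Gamma\,B_0(y)$ and $\det D_y\Gamma=1$, we have $\im(\bar bY)=\rho^2$. Hence $\zeta=\lambda+i/m$ with $\lambda$ real, and
\begin{equation}\label{eq:P}
b\,(PY)-Y\,(Pb)=-2i\rho^2\kappa\qquad\text{whenever }Pz=cz+\kappa\bar z.
\end{equation}
Both $Z=b$ and $Z=Y$ satisfy $Z_t=DU\,Z$ and $Z_\s=DB\,Z$. By \eqref{eq:P},
\begin{equation}\label{eq:zeta}
\zeta_t=-2i\rho^2\kappa_U/b^2,\qquad\qquad\zeta_\s=-2i\rho^2\kappa_B/b^2.
\end{equation}
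So $|\zeta_t|$ is comparable to $|\Def U|$, and $|\zeta_\s|$ to $|\Def B|$. Next, $b_\s/b=\frac i2j+\kappa_B\bar b/b=\frac i2(j+m\zeta_\s)$, and likewise for $b_t/b$. Taking imaginary parts,
\begin{equation}\label{eq:oj}
\omega=2\theta_t-m\lambda_t,\qquad\qquad j=2\theta_\s-m\lambda_\s.
\end{equation}

We need two evolution equations on the surface. Formula \eqref{eq:Duh} says that $\omega\pm j$ has derivative $\pm Q+\curl f$ in the direction $\partial_t\mp\partial_\s$. Adding these relations, we get in the sense of distributions in $(t,\s)$
\begin{equation}\label{eq:curl}
\omega_t-j_\s=\curl f.
\end{equation}
Next, integrate \eqref{eq:Els} along the lines $\s\pm t={\rm const}$ and differentiate with respect to $y$. For $Z=b$ and $Z=Y$, this shows that $Z_t\pm Z_\s$ has derivative $DG\,Z$ in the direction $\partial_t\mp\partial_\s$. Using $Y=b\zeta$ and \eqref{eq:P}, we obtain
\begin{equation}\label{eq:wave}
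(\partial_t\mp\partial_\s)(\zeta_t\pm\zeta_\s)=-\frac{2i\rho^2\kappa_G}{b^2}-\frac{2(b_t\zeta_t-b_\s\zeta_\s)}b.
\end{equation}
For $t\leq t_1$, the right-hand side is bounded by $C\Lambda^2$.

\subsection{Averages of the velocity}

For $0<\ell\leq\ell_*$ and $\chi\in C_c^\infty(]-1,1[)$, set
\[
\av g_\chi(t)=\int g(t,\ell\xi)\,\chi(\xi)\dd\xi,\qquad\text{so that}\qquad\av{g_\s}_\chi=-\ell^{-1}\av g_{\chi'}.
\]
Only finitely many functions $\chi$ will occur, and the constants may depend on them. They do not depend on $\ell$. Call a function $g(t,\s)$ \emph{tame} if $|g|+[g]\leq C$. The functions $\rho/b$, $m$, $1/m$ and $R=R_0(\Psi_\s y)$ are tame, and so are their products.

\begin{lemma}\label{l:av}
\begin{enumerate}[(i)]
\item If $\int\chi=\int\xi\chi=0$, then $|\av u_\chi|\leq C\rho\ell\sa$.
\item If $\int\chi=0$, then
\[
\rho^{-1}|\av{u_\s}_\chi|+|\av\omega_\chi|+|\av{\lambda_t}_\chi|+|\av{\curl f}_\chi|\leq C\sa.
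\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $|\s|\leq\ell$, the point $\Gamma(t,\s)$ lies in $\DD(X_ty,h)$ with $h=C\rho\ell\leq\rho$. Let $A$ be the mean of $DU$ on that disc. By (H2), $|A|\leq C\sa\ell^{-1/4}$. The John-Nirenberg inequality bounds the $L^8$ norm of $DU-A$ on the disc by $C\sa h^{1/4}$. So, by Morrey's inequality,
\[
u(t,\s)=u(t,0)+A\big(\Gamma(t,\s)-\Gamma(t,0)\big)+O(\sa\rho\ell).
\]
By \eqref{eq:Holder}, $\Gamma(t,\s)-\Gamma(t,0)=\s\,b(t,0)+O(\rho\ell^{7/4})$. Thus $u$ differs from an affine function of $\s$ by $O(\sa\rho\ell)$, and $\chi$ annihilates affine functions.

(ii) We claim that $|\av{g\,u_\s}_\chi|\leq C\rho\sa$ for every tame $g$. For $g=1$ this is (i), applied to $\chi'$. In general, put $g_1=(g-g(t,0))\,\chi(\cdot/\ell)$, so that $[g_1]\leq C$ and $g_1(\pm\ell)=0$. Young's inequality for Stieltjes integrals \cite{Young} states that $\big|\int_{-\ell}^\ell g_1\dd u\big|\leq C[g_1][u]\,\ell^{3/2}$. Hence $|\av{(g-g(t,0))u_\s}_\chi|\leq C\rho\sa\ell^{1/2}$, which proves the claim.

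Since $\theta_t=\im(u_\s/b)$, it follows that $|\av{g\theta_t}_\chi|\leq C\sa$ for real tame $g$. By (H3) and \eqref{eq:zeta}, one of $\omega$ and $\lambda_t$ is pointwise bounded by $C\sa$. Then \eqref{eq:oj} gives
\[
|\av{g\omega}_\chi|+|\av{g\lambda_t}_\chi|\leq C\sa\qquad\text{for real tame }g.
\]
Finally, either $f=0$, or the first case of (H3) holds and $\curl f=-\frac12(\tr\mfC)R\,\omega+O(\sa)$. We conclude by taking $g=1$ and $g=R$.
\end{proof}

\subsection{The estimate at one scale}

We will use a local Biot-Savart law. Let $\eta$ be a smooth radial function with integral $1$, supported in the unit disc, and let $E=\frac1{2\pi}\log|x|$. By Newton's theorem, $\mathcal K:=\nabla^\perp(E-\eta*E)$ is supported in the closed unit disc. Put $\eta_h=h^{-2}\eta(\cdot/h)$ and $\mathcal K_h=h^{-1}\mathcal K(\cdot/h)$. Then, for divergence-free $v$,
\begin{equation}\label{eq:BS}
v-\eta_h*v=\mathcal K_h*\curl v,\qquad|\mathcal K_h(x)|\leq\frac C{|x|},\qquad|\nabla\mathcal K_h(x)|\leq\frac C{|x|^2}.
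\end{equation}

Fix an even function $\varphi\in C_c^\infty(]-1,1[)$ with integral $1$, and let $\phi=2\varphi(2\,\cdot)-\varphi$. Then $\int\phi=\int\xi\phi=0$, and the primitive $\phi_1\in C_c^\infty(]-1,1[)$ of $\phi$ has integral $0$. For a time interval $I$ of length $\ell$, write $\sa_I$ and $S_I$ for the means of $\sa$ and $S$ on $I$.

\begin{lemma}\label{l:scale}
For every interval $I\subset[0,T[$ of length $\ell\leq\ell_*$,
\[
\sup_I|\av{\zeta_\s}_\phi|\leq C\big(\sa_I+\ell^{3/4}S_I\big).
\]
\end{lemma}

\begin{proof}
Choose $\vartheta\geq0$ smooth and compactly supported in the interior of $I$, with $\int\vartheta=1$, $\vartheta\leq C/\ell$ and $|\vartheta'|\leq C/\ell^2$. We first estimate $b$, and then $\lambda$. Each time, an equation of motion controls an average in time, and Lemma \ref{l:av} controls the oscillation in time.

\medskip\noindent\emph{Step 1: removing the pressure.} Let $\widetilde U=\mathcal K_\rho*\omega$ and $\widetilde B=\mathcal K_\rho*j$. Convolving $\partial_t\omega+\dv(U\omega)-\dv(Bj)=\curl f$ with $\mathcal K_\rho$, we get $\partial_t\widetilde U+U\cdot\nabla\widetilde U-B\cdot\nabla\widetilde B=H$, where
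\begin{align*}
H(x)={}&\int\big(U(x)-U(x')\big)\cdot\nabla\mathcal K_\rho(x-x')\,\omega(x')\dd x'\\
&-\int\big(B(x)-B(x')\big)\cdot\nabla\mathcal K_\rho(x-x')\,j(x')\dd x'+(\mathcal K_\rho*\curl f)(x).
\end{align*}
For $x=\Gamma(t,\s)$, only points $x'\in\DD$ contribute. On $\DD(0,\rho)$, the $L^{8/7}$ norms of $|x|^{-5/4}$ and of $|x|^{-1}$ are $C\rho^{1/2}$ and $C\rho^{3/4}$. Also $\|\curl f\|_{L^8(\DD)}\leq C\sa\rho^{1/4}$. So \eqref{eq:Morrey}, (H2) and H\"older's inequality give $|H|\leq C\rho\sa$ on the surface. If $\tilde u,\tilde b$ are the restrictions of $\widetilde U,\widetilde B$, we have shown that
\begin{equation}\label{eq:tilde}
|\tilde u_t-\tilde b_\s|\leq C\rho\sa.
\end{equation}
By \eqref{eq:BS}, $U-\widetilde U=\eta_\rho*U$ and $B-\widetilde B=\eta_\rho*B$. So (H2) also gives
\begin{equation}\label{eq:smooth}
|(u-\tilde u)_\s|\leq C\rho\sa,\qquad\qquad|(b-\tilde b)_\s|\leq C\rho.
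\end{equation}

\medskip\noindent\emph{Step 2: the field $b$.} Lemma \ref{l:av}(i) and \eqref{eq:smooth} yield $|\av{\tilde u}_\phi|\leq C\rho\ell\sa$. Average \eqref{eq:tilde} against $\phi$ and $\vartheta$, and integrate by parts in time. Using \eqref{eq:smooth} again and $\sa\geq1$,
\[
\Big|\int\vartheta\,\av{b_\s}_\phi\dd t\Big|\leq\int|\vartheta'|\,|\av{\tilde u}_\phi|\dd t+C\rho\int\vartheta\sa\dd t\leq C\rho\,\sa_I.
\]
On the other hand, $\frac{\rm d}{{\rm d}t}\av{b_\s}_\phi=-\ell^{-1}\av{u_\s}_{\phi'}=O(\rho\sa/\ell)$ by Lemma \ref{l:av}(ii). So the oscillation of $\av{b_\s}_\phi$ on $I$ is at most $C\rho\sa_I$, and $\sup_I|\av{b_\s}_\phi|\leq C\rho\sa_I$.

Now let $F(b)$ be either $\theta$ or $1/m$. By Taylor's formula at $b(t,0)$ and \eqref{eq:Holder}, for $|\s|\leq\ell$,
\[
F(b)=F(b(t,0))+DF(b(t,0))\big(b-b(t,0)\big)+O(\ell^{3/2}),\qquad|DF(b(t,0))|\leq C/\rho.
\]
Averaging against $-\ell^{-1}\phi'$, we obtain
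\begin{equation}\label{eq:theta}
\sup_I\Big(|\av{\theta_\s}_\phi|+|\av{(1/m)_\s}_\phi|\Big)\leq C\sa_I+C\ell^{1/2}\leq C\sa_I.
\end{equation}

\medskip\noindent\emph{Step 3: the shear $\lambda$.} Test \eqref{eq:curl} against $\vartheta(t)\phi_1(\s/\ell)$. By Lemma \ref{l:av}(ii),
\[
\Big|\int\vartheta\,\av j_\phi\dd t\Big|\leq\ell\int|\vartheta'|\,|\av\omega_{\phi_1}|\dd t+\ell\int\vartheta\,|\av{\curl f}_{\phi_1}|\dd t\leq C\sa_I.
\]
Since $m$ is tame and $|\lambda_\s|\leq CS$, identity \eqref{eq:oj} gives
\[
\av j_\phi=2\av{\theta_\s}_\phi-m(t,0)\av{\lambda_\s}_\phi+O\big(\ell^{3/4}S(t)\big).
\]
With \eqref{eq:theta}, it follows that
\[
\Big|\int\vartheta(t)\,m(t,0)\,\av{\lambda_\s}_\phi\dd t\Big|\leq C\big(\sa_I+\ell^{3/4}S_I\big).
\]
The weight $\vartheta(t)m(t,0)$ is non-negative and its integral is bounded below. Moreover, $\frac{\rm d}{{\rm d}t}\av{\lambda_\s}_\phi=-\ell^{-1}\av{\lambda_t}_{\phi'}=O(\sa/\ell)$ by Lemma \ref{l:av}(ii), so the oscillation of $\av{\lambda_\s}_\phi$ on $I$ is at most $C\sa_I$. Hence $\sup_I|\av{\lambda_\s}_\phi|\leq C(\sa_I+\ell^{3/4}S_I)$. As $\zeta=\lambda+i/m$, this and \eqref{eq:theta} prove the lemma.
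\end{proof}

\subsection{Summing over the scales}

\begin{proof}[Proof of Proposition \ref{p:core}]
Let $\ell_n=2^{-n}(t_1-t_0)$ and $N=\lceil2\log_2\Lambda\rceil$. We now display the scale in the averages. By the definition of $\phi$,
\begin{equation}\label{eq:tel}
\zeta_\s(t,0)=\av{\zeta_\s}_{\varphi,\ell_0}+\sum_{n=0}^{N-1}\av{\zeta_\s}_{\phi,\ell_n}+\Big(\zeta_\s(t,0)-\av{\zeta_\s}_{\varphi,\ell_N}\Big).
\end{equation}

\emph{The first term} equals $-\ell_0^{-1}\av\zeta_{\varphi',\ell_0}$. The imaginary part $1/m$ of $\zeta$ is bounded. Its real part is bounded at $t=0$, because $\Psi_\s$ is uniformly Lipschitz for $|\s|\leq1$. Also $\frac{\rm d}{{\rm d}t}\av\lambda_{\varphi',\ell_0}=O(\sa)$ by Lemma \ref{l:av}(ii), and $\sa$ is integrable. So the first term is bounded by $C/\ell_0$.

\emph{For the sum}, split $[t_0,t_1]$ into $2^n$ intervals of length $\ell_n$, and apply Lemma \ref{l:scale} on the interval $I_n(t)$ containing $t$.

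\emph{For the last term}, integrate \eqref{eq:wave} along the two characteristics issuing from $(t-\tau,\s+\tau)$, with $0\leq2\tau\leq\ell_N$. Adding the results gives
\[
(\zeta_t+\zeta_\s)(t,\s)+(\zeta_t-\zeta_\s)(t,\s+2\tau)=2\zeta_t(t-\tau,\s+\tau)+O(\tau\Lambda^2).
\]
Take $\s=0$ or $\s=-2\tau$, and recall that $|\zeta_t|\leq Ca$. We obtain
\[
|\zeta_\s(t,\pm2\tau)-\zeta_\s(t,0)|\leq C\big(a(t)+a(t-\tau)+\tau\Lambda^2\big).
\]
We average this against $\varphi$, and note that $\ell_N\Lambda^2\leq1\leq1/\ell_0$.

These three bounds do not depend on $y$. By \eqref{eq:zeta}, they bound $|\Def B(t,X_ty)|$ wherever $B_0(y)\neq0$. By continuity they bound it on the support of $B(t)$, hence everywhere. Therefore, for $t\in[t_0,t_1]$,
\[
S(t)\leq\frac C{\ell_0}+C\sum_{n=0}^{N-1}\Big(\sa_{I_n(t)}+\ell_n^{3/4}S_{I_n(t)}\Big)+Ca(t)+C\int_0^1a\Big(t-\frac{\ell_N\xi}2\Big)\dd\xi.
\]
Integrating over $[t_0,t_1]$, which has length $\ell_0$, we get
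\[
\int_{t_0}^{t_1}S\leq C+CN\int_{t_0}^{t_1}\sa+C\ell_*^{3/4}\int_{t_0}^{t_1}S+C\int_0^{t_1}a.
\]
The left-hand side is finite, and the third term on the right is absorbed if $\ell_*$ is small. Since $N\leq C\log\Lambda$, this is \eqref{eq:core}.
\end{proof}

\section{End of the proofs}\label{s:end}

\subsection{The criterion on the deformation tensor}

Assume \eqref{eq:crit} and let $\sa=1+a$. Lemma \ref{l:low} and \eqref{eq:Cauchy} give (H1) and (H3). Hypothesis (H2) comes from the following estimate, which does not degenerate near the zeros of $B$.

\begin{lemma}\label{l:local}
For all $t<T$, $x\in\R^2$ and $h>|B(t,x)|$,
\[
\|\omega(t)\|_{L^8(\DD(x,h))}+\|DB(t)\|_{L^8(\DD(x,h))}\leq Ch^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $W(t)$ be the supremum of $h^{-1/4}\sum_\pm\|\Omega^\pm(t)\|_{L^8(\DD(x,h))}$ over all $x$ and all $h>|B(t,x)|$. It is lower semicontinuous, and bounded on compact subintervals of $[0,T[$. Fix such a pair $(x,h)$. By \eqref{eq:Cauchy} and Lemma \ref{l:low},
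\[
|B(t,x')|\leq K|B_0(X_t^{-1}x')|\leq K^2|B(t,x)|+K^2\|DB_0\|_\infty|x-x'|.
\]
Thus $|B(t)|\leq Ch$ on $\DD(x,2h)$. Write $B=\eta_h*B+\mathcal K_h*j$ as in \eqref{eq:BS}. On $\DD(x,h)$, the first term has a gradient bounded by $C$, and the second depends only on $j$ in $\DD(x,2h)$. The Calder\'on-Zygmund theorem then gives
\begin{equation}\label{eq:DBloc}
h^{-1/4}\|DB(t)\|_{L^8(\DD(x,h))}\leq C\big(1+W(t)\big).
\end{equation}
Each map $\Phi=\Phi^\pm_{\tau,t}$ preserves the measure and sends $\DD(x,h)$ into $\DD(\Phi(x),Kh)$. The latter disc is admissible at time $\tau$, since $|B(\tau,\Phi(x))|\leq K|B(t,x)|<Kh$. Furthermore, $|Q(B,U)|\leq C\sa|DB|$ and $|\curl f|\leq C(\sa+|\omega|)$. So \eqref{eq:Duh} and \eqref{eq:DBloc} yield
\[
W(t)\leq C+C\int_0^t\sa\,(1+W)\dd\tau.
\]
By Gr\"onwall's lemma $W$ is bounded, and \eqref{eq:DBloc} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
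Lemma \ref{l:local} with $x=X_ty$ and $h=2K\rho$, together with $|DU|\leq a+|\omega|$, gives (H2). Let $t_0\geq\max\{T/2,T-\ell_*\}$ and put $\varepsilon=\int_{t_0}^T\sa$. For $t_0<t_1<T$, estimate \eqref{eq:DG} allows us to take $\Lambda=C\sup_{[0,t_1]}M$ in Proposition \ref{p:core}. Combining it with Proposition \ref{p:growth}(i), we find
\[
\log\Lambda\leq C+C\int_0^{t_0}S+C\int_{t_0}^{t_1}S\leq C+C\int_0^{t_0}S+C\varepsilon\log\Lambda,
\]
where $C$ depends neither on $t_0$ nor on $t_1$. Fix $t_0$ so close to $T$ that $C\varepsilon\leq1/2$. Then $\Lambda$ is bounded independently of $t_1$. Hence $M$ is bounded on $[0,T[$, condition \eqref{eq:old} holds, and the solution can be continued.
\end{proof}

\subsection{The criterion on the vorticity}

\begin{proof}[Proof of Theorem \ref{th:BKM}]
Let $\sa=1+\|\omega\|_\infty$, so that (H3) holds. By \eqref{eq:Cauchy}, $B(t)$ has no zero for any $t<T$. Changing the initial time, we may assume that $\int_0^T\|\omega\|_\infty\leq\varepsilon_0$, where $\varepsilon_0$ is a small absolute constant.

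\medskip\noindent\emph{Step 1: the current is bounded in $L^8$.} This is a losing estimate, in the spirit of \cite{BC}. For a pair of functions $Z=(Z^+,Z^-)$, let $v_Z$ be the divergence-free field of mean zero whose curl is $(Z^+-Z^-)/2$ minus its mean. Define
\[
(\mathcal TZ)^\pm(t)=\pm\int_0^tQ(v_Z,U)(\tau)\circ\Phi^\pm_{\tau,t}\dd\tau.
\]
For $\Omega=(\Omega^+,\Omega^-)$, formula \eqref{eq:Duh} reads $\Omega=Z_0+\mathcal T\Omega$, with $\|Z_0(t)\|_{16}\leq C$. Recall that $\|DU\|_q\leq Cq\|\omega\|_\infty$ for $q\geq2$. If $8\leq q<q'\leq16$ and $1/q-1/q'=1/(16n)$, H\"older's inequality gives
\[
\|\mathcal TZ(t)\|_q\leq Cn\int_0^t\|\omega\|_\infty\|Z\|_{q'}\dd\tau,
\]
with $C$ absolute. Applying this $n$ times, we get for small $\varepsilon_0$
\[
\|\mathcal T^nZ(t)\|_8\leq\frac{(Cn\varepsilon_0)^n}{n!}\sup_{[0,t]}\|Z\|_{16}\leq2^{-n}\sup_{[0,t]}\|Z\|_{16}.
\]
In particular $\mathcal T^n\Omega(t)\to0$ for each $t<T$. So $\Omega=\sum_n\mathcal T^nZ_0$ is bounded in $L^8$, uniformly on $[0,T[$. As the mean of $B$ is conserved, $B$ is bounded in $W^{1,8}$, hence in $C^{0,3/4}$.

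\medskip\noindent\emph{Step 2: $|B|$ is bounded below.} The field $U$ is log-Lipschitz with constant $C\|\omega\|_\infty$. Thus, for small $\varepsilon_0$, we have $|X_ty'-X_ty|\leq C|y'-y|^{3/4}$ when $|y'-y|$ is small, uniformly in $t$. Write $B=\nabla^\perp\psi$ on $\R^2$. By \eqref{eq:Cauchy} and $\det DX_t=1$, the function $\psi(t,X_ty)-\psi(0,y)$ does not depend on $y$. Let $c_0=\min|B_0|>0$, and let $y'$ lie at a small distance $h$ from $y$, in the direction of $\nabla\psi(0,y)$. Then, by Step 1,
\[
\frac{c_0h}2\leq|\psi(0,y')-\psi(0,y)|=|\psi(t,X_ty')-\psi(t,X_ty)|\leq C|B(t,X_ty)|\,h^{3/4}+Ch^{21/16}.
\]
Fixing $h$ small enough gives $|B|\geq c>0$ on $[0,T[\,\times\T^2$. So $\rho$ and $|B|$ lie between two positive constants, and (H1) and (H2) follow from Step 1.

\medskip\noindent\emph{Step 3: conclusion.} Fix $0<\nu<\min\{1,s-2\}$ and put $\mathcal N=e+\sum_\pm\|\Omega^\pm\|_{C^{0,\nu}}$. Schauder estimates give $\|(DU,DB)\|_{C^{0,\nu}}\leq C\mathcal N$ and $\|DG\|_\infty\leq C\mathcal N^2$. By \eqref{eq:Q}, $\|Q(B,U)\|_{C^{0,\nu}}\leq C(a+S)\mathcal N$. The logarithm of the distance between two trajectories of $U\mp B$ varies at rate at most $a+S$. Following the difference quotients of $\Omega^\pm$ along such pairs, we get $\mathcal N(t)\leq C+C\int_0^t(a+S)\mathcal N$. Hence $\Lambda:=C\sup_{[0,t_1]}\mathcal N$ is admissible in Proposition \ref{p:core}, and
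\[
\log\Lambda\leq C+C\int_0^{t_1}(a+S)\dd t.
\]
The classical logarithmic inequality gives $a\leq C\sa\log\Lambda$ on $[0,t_1]$. Together with \eqref{eq:core}, this yields
\[
\log\Lambda\leq C+C\int_0^{t_0}(a+S)\dd t+C\log\Lambda\int_{t_0}^T\sa\dd t
\]
for $\max\{T/2,T-\ell_*\}\leq t_0<t_1<T$. Taking $t_0$ close to $T$, we see that $\mathcal N$ is bounded. So \eqref{eq:old} holds. The standard $H^s$ energy estimate then bounds the solution in $H^s$, and it can be continued.
\end{proof}

\appendix
\section{Appendix -- Estimates in $B^0_{\infty,1}$}

We use the Bony decomposition and the Bernstein inequalities as in \cite[Chapter 2]{BCD}, with $S_k=\sum_{l<k}\Delta_l$ and $\widetilde\Delta_k=\Delta_{k-1}+\Delta_k+\Delta_{k+1}$. The space $\BB^0$ is not an algebra, but Jacobian expressions behave well in it (compare \cite{CF2}).

\begin{lemma}\label{l:bil}
For scalar functions $g,h$ with gradients in $\BB^0$,
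\[
\|{\rm d}g\wedge{\rm d}h\|_{\BB^0}\leq C\big(\|\nabla g\|_\infty\|\nabla h\|_{\BB^0}+\|\nabla h\|_\infty\|\nabla g\|_{\BB^0}\big).
\]
If $d=2$ and $v,w\in\BB^1$ are divergence-free, then
\[
\|Q(v,w)\|_{\BB^0}\leq C\big(\|\Def v\|_\infty\|Dw\|_{\BB^0}+\|\Def w\|_\infty\|Dv\|_{\BB^0}\big).
\]
\end{lemma}

\begin{proof}
The paraproduct term $S_{k-1}{\rm d}g\wedge\Delta_k{\rm d}h$ is spectrally localised at frequency $2^k$ and bounded by $C\|\nabla g\|_\infty\|\Delta_k\nabla h\|_\infty$. The other paraproduct is symmetric. For $k\geq0$, the remainder term is ${\rm d}(\Delta_kg\;\widetilde\Delta_k{\rm d}h)$, with spectrum in a ball of radius $C2^k$. Its $\BB^0$ norm is at most
\[
C\sum_{l\leq k+C}2^l\|\Delta_kg\|_\infty\|\widetilde\Delta_k\nabla h\|_\infty\leq C\|\nabla g\|_\infty\|\widetilde\Delta_k\nabla h\|_\infty.
\]
The term $k=-1$ has bounded spectrum and is estimated directly. Summing in $k$ proves the first inequality.

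For the second, the dyadic pieces of $v$ and $w$ are divergence-free. So \eqref{eq:Q} applies to the paraproducts and to the term $k=-1$. In the other remainder terms, use $\|\Delta_kv\|_\infty\leq C2^{-k}\|\Def v\|_\infty$.
\end{proof}

The next lemma extends to $2$-forms the composition estimate of \cite{Vishik}, without its sharp dependence on $K$.

\begin{lemma}\label{l:pull}
Let $\Phi$ be a $K$-Lipschitz $C^1$ map of $\R^d$, and let $\Omega\in\BB^0$ be a closed $2$-form. Then
\[
\|\Phi^*\Omega\|_{\BB^0}\leq C(K)\Big(1+\sum_{i<i'}\|{\rm d}\Phi^i\wedge{\rm d}\Phi^{i'}\|_{\BB^0}\Big)\|\Omega\|_{\BB^0}.
\]
\end{lemma}

\begin{proof}
Let $\Omega_k=\Delta_k\Omega$. For $k\geq0$, closedness gives $\Omega_k={\rm d}\gamma_k$ with $\|\gamma_k\|_\infty\leq C2^{-k}\|\Omega_k\|_\infty$. So, for $l<k$,
\[
\|\Delta_l\Phi^*\Omega_k\|_\infty=\|\Delta_l\,{\rm d}(\Phi^*\gamma_k)\|_\infty\leq CK2^{l-k}\|\Omega_k\|_\infty.
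\]
For $l\geq k\geq-1$, write $\Phi^*\Omega_k$ as a sum of products $gh$. Here $g$ is a coefficient of $\Omega_k$ composed with $\Phi$, and $h={\rm d}\Phi^i\wedge{\rm d}\Phi^{i'}$. We have $\|\nabla g\|_\infty\leq CK2^k\|\Omega_k\|_\infty$, and the usual commutator estimate gives
\[
\|\Delta_l(gh)\|_\infty\leq\|g\|_\infty\|\Delta_lh\|_\infty+C2^{-l}\|\nabla g\|_\infty\|h\|_\infty.
\]
Sum over $l$, then over $k$.
\end{proof}

\begin{lemma}\label{l:flow}
Let $J$ be a compact time interval and let $v\in C^0(J;\BB^1)$ satisfy $\int_J\|\Def v\|_\infty\leq A$. Let $\Phi$ be the flow of $v$ from one end of $J$ to the other. If $Dg\in\BB^0$, then
\[
\|D(g\circ\Phi)\|_{\BB^0}\leq C(A)\,\|Dg\|_{\BB^0}\Big(1+\int_J\|Dv\|_{\BB^0}\dd t\Big).
\]
\end{lemma}

\begin{proof}
Set $\mathfrak m_g(h)=\sup_{x,\,|z|\leq h}|g(x+z)+g(x-z)-2g(x)|$. By the characterisation of Besov spaces by second differences, $\|Dg\|_{\BB^0}$ is equivalent to $\|Dg\|_\infty+\int_0^1\mathfrak m_g(h)h^{-2}\dd h$.

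Let $K=e^A$, and let $x(t),x_\pm(t)$ be trajectories starting from $x$ and $x\pm z$, with $|z|\leq h$. Then $|x_\pm(t)-x(t)|\leq Kh$. The vector $\delta=x_++x_--2x$ vanishes initially and satisfies
\[
\dot\delta=\big(v(x_+)-v(x_+-\delta)\big)+\big(v(2x-x_-)+v(x_-)-2v(x)\big).
\]
The scalar product of the first bracket with $\delta$ is at most $\|\Def v\|_\infty|\delta|^2$ in absolute value. The second bracket is bounded by $\mathfrak m_v(Kh)$. Hence $|\delta|\leq K\int_J\mathfrak m_{v(t)}(Kh)\dd t$. The same splitting, applied to $g$, gives
\[
\mathfrak m_{g\circ\Phi}(h)\leq K\|Dg\|_\infty\int_J\mathfrak m_{v(t)}(Kh)\dd t+\mathfrak m_g(Kh).
\]
It remains to integrate against $h^{-2}\dd h$, using $\mathfrak m_g(h)\leq2h\|Dg\|_\infty$ for $1\leq h\leq K$, and the same bound for $v$.
\end{proof}

\end{document}
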